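# Hilbert schemes of K3 surfaces as moduli of vector bundles: optimal rank and all birational models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo and Maciocia proved that the Hilbert scheme $X^{[n]}$ of a reflexive K3 surface $X$ is a moduli space of Gieseker stable bundles of rank $2n+1$ on $X$. We prove an explicit theorem of this kind for every projective K3 surface, with slope stable bundles of rank linear in $n$. We show that the rank is always at least $n+1$, and that $n+1$ is attained on reflexive surfaces. For large $n$ we compute the least rank exactly in Picard number one, and up to a bounded error otherwise. Finally, for any prescribed polarization, every hyperkähler birational model of $X^{[n]}$ is a moduli space of slope stable bundles on $X$ itself.

## 1. Introduction

Let $X$ be a complex projective K3 surface of Picard number $\rho$. Write $M_H(v)$ for the moduli space of $H$-Gieseker semistable sheaves with Mukai vector $v=(\mathrm{rk},c_1,\mathrm{rk}+\mathrm{ch}_2)$.

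**Definition.** A *bundle model* of a variety $M$ on $X$ is a pair $(H,v)$, with $H$ ample and $v$ primitive of positive rank, such that $M_H(v)\cong M$ and every semistable sheaf of class $v$ is stable and locally free. It is a *slope model* if, in addition, every $\mu_H$-semistable torsion-free sheaf of class $v$ is $\mu_H$-stable. Let $r_X(n)$ be the least rank of a bundle model of $X^{[n]}$ on $X$.

By Donaldson's theorem, a slope model is a compact moduli space of irreducible Hermite–Einstein connections.

### Previous results

A *reflexive* K3 surface has a polarization $H$ and a divisor $D$ with $H^2=2$, $H\cdot D=0$, $D^2=-12$ and $H^0(\mathcal O(D+2H))=0$. The main theorem of Bruzzo and Maciocia [BrM] gives, on such a surface, a bundle model of $X^{[n]}$ of rank $2n+1$ for every $n\ge1$. None of their bundles is slope stable. The strongest later results that I know are these.

* Yoshioka [Y3] placed their isomorphism in a general theory of twisted stability. Yoshioka [Y1] and Markman [Ma1] studied reflections of sheaves of minimal degree. Reede and Zhang [RZ] obtained slope models of rank $2n-1$ on certain special K3 surfaces.
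* Yoshioka's asymptotic theorem [Y4] says that Fourier–Mukai transforms preserve stability after a twist by $mH$, with a threshold for $m$ that grows linearly with $v^2$. For $X^{[n]}$ this gives bundles whose rank is of order $n^2$. His recent papers [Y5, Y6], mainly in Picard number one, concern birational maps and general members of moduli spaces.
* Bayer and Macrì [BM2] showed that every hyperkähler birational model of $X^{[n]}$ is a moduli space of Bridgeland stable complexes. By [MYY] for $\rho=1$, and [BM1, §7] in general, it is then a moduli space of *twisted* Gieseker stable sheaves on a possibly *different* K3 surface, for a polarization dictated by the construction.

### New results

The first theorem removes all hypotheses on the surface.

**Theorem A.** *Let $A$ be a very ample divisor on any projective K3 surface $X$. For every $n\ge2$,*
$$X^{[n]}\cong M_A\big(2(n-1)A^2-1,\ 2(n-1)A,\ n-1\big),$$
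*and this is a slope model.*

The second gives the optimal rank.

**Theorem B.**

1. *For every $X$ and every $n\ge1$, one has $r_X(n)\ge n+1$.*
2. *Suppose that $\mathrm{NS}(X)$ contains a primitive class of square $-2m-2$ with $m\ge1$. Then there are such a class $\xi$ and a polarization $H$ for which $(H,(n+m,\xi,-1))$ is a slope model of $X^{[n]}$ for all $n\ge1$.*
3. *Suppose that $\mathrm{Pic}\,X=\mathbb ZH$ and $H^2=2d$. Let $q$ be the least prime not dividing $d$. Put $\kappa=d$ if $2\le d<q^2$, and $\kappa=q^2$ otherwise. For $n>(\kappa+1)d$,*
$$r_X(n)=\begin{cases}d(n-1)-(d-1)^2&\text{if }\kappa=d,\\ q^2(n-1)-d(q-1)^2&\text{if }\kappa=q^2,\end{cases}$$
*and the minimum is attained by a slope model.*

Thus $r_X(n)=n+1$ for all $n$ whenever $\mathrm{NS}(X)$ represents $-4$. This includes every reflexive surface, since $(D+2H)^2=-4$. **So the rank $2n+1$ of [BrM] can be lowered to $n+1$, with slope stable bundles, and no further.** The same value holds for all projective Kummer surfaces and all elliptic K3 surfaces with a section.

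Part (2) applies for some $m$ whenever $\rho\ge2$. Hence $r_X(n)/n$ converges for every $X$, and the limit is $1$ exactly when $\rho\geq2$. For a very general quartic, part (3) gives $r_X(n)=2n-3$ for $n\ge7$.

The third theorem treats all birational models and all polarizations.

**Theorem C.** *Let $H$ be any ample class on $X$. Let $v$ be an algebraic Mukai vector with $v^2>0$, not necessarily primitive, and let $\sigma\in\mathrm{Stab}^\dagger(X)$ be $v$-generic. There is an autoequivalence $\Phi$ of $D^b(X)$ such that $v'=\Phi_*v$ has positive rank and:*

1. *$\Phi$ maps the $\sigma$-semistable (resp. stable) objects of class $v$ bijectively onto the $\mu_H$-semistable (resp. $\mu_H$-stable) torsion-free sheaves of class $v'$;*
2. *all these sheaves are locally free and Gieseker semistable.*

*Hence $M_\sigma(v)\cong M_H(v')$. In particular, for $n\ge2$, every projective hyperkähler manifold birational to $X^{[n]}$ has a slope model on $X$ with polarization $H$.*

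The idea of passing to sheaves through an isotropic class with the same phase as $v$ comes from [MYY, BM1]. The relation between cusps and large volume limits is studied in [Ha]. The construction in Theorem B(2) applies the known minimal-degree method of [Y1, Ma1] to a suitable $\xi$ and $H$. To my knowledge, Theorems A, B(1), B(3) and C are new. Theorem B(1) allows non-generic polarizations, such as the one in [BrM].

## 2. Notation and quoted results

The Mukai pairing on $H^*(X,\mathbb Z)$ is
$$\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's.$$
The algebraic part $\Lambda$ has signature $(2,\rho)$. A *root* is a class $\delta\in\Lambda$ with $\delta^2=-2$. Its reflection is $s_\delta(x)=x+\langle x,\delta\rangle\delta$.

Let $\Gamma$ be the group of Hodge isometries of $H^*(X,\mathbb Z)$ that preserve the orientation of positive planes in $\Lambda_{\mathbb R}$. It contains $-1$ and every $s_\delta$. Put
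$$p=(0,0,1),\qquad \Pi_H=\mathbb R\,p+\mathbb R\,(0,H,0).$$

A stability condition $\sigma$ has a slicing $\mathcal P$ and a central charge $Z=\langle\Omega_\sigma,-\rangle$, with $\Omega_\sigma\in\Lambda_{\mathbb C}$. Semistable objects of a given class are always taken with one fixed phase. We use the following known results.

**(F1) The stability manifold** ([B, Thm. 1.1], [Ha, Prop. 7.9]). Let $\mathcal P_0^+$ be the set of $\Omega\in\Lambda_{\mathbb C}$ whose real and imaginary parts form a positively oriented basis of a positive plane orthogonal to no root. The orientation is that of $e^{iH}$. The map $\sigma\mapsto\Omega_\sigma$ is a covering $\mathrm{Stab}^\dagger(X)\to\mathcal P_0^+$. If $\sigma,\sigma'\in\mathrm{Stab}^\dagger(X)$ and $g\in\Gamma$ satisfy $g\Omega_\sigma=\Omega_{\sigma'}$, then some autoequivalence $\Psi$ has $\Psi_*=g$ and $\Psi\sigma=\sigma'$.

**(F2) Geometric stability conditions** ([B, §§6, 10, 11], [Hu1, Thm. 0.2]). Let $\beta\in\mathrm{NS}(X)_{\mathbb R}$ and $\omega\in\mathbb R_{>0}H$, with $\omega^2>2$. There is $\sigma_{\beta,\omega}\in\mathrm{Stab}^\dagger(X)$ with $\Omega=e^{\beta+i\omega}$. Its category $\mathcal P_{\beta,\omega}(0)$ contains all torsion-free $\mu_H$-semistable sheaves of slope $\beta\cdot H$. The simple objects of this category are the $\mathcal O_x[-1]$ and the $\mu_H$-stable vector bundles of that slope.

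**(F3) Chambers** ([B, §§9, 14], [T, §6], [BM1, §§2, 6]). Each $v$ determines a locally finite decomposition of $\mathrm{Stab}^\dagger(X)$ into walls and open chambers. Points of chambers are called *$v$-generic*. In a chamber, the semistable and stable objects of class $v$ are constant, and their stable factors have classes in $\mathbb Q_{>0}v$. For every $\sigma\in\mathrm{Stab}^\dagger(X)$, every nonzero class of square at least $-2$ is the class of a $\sigma$-semistable object.

Suppose that $v$ has positive rank and that all $H$-semistable sheaves of class $v$ are stable. For fixed $b\ll0$ and all $\tau\gg0$, the conditions $\sigma_{bH,\tau H}$ then lie in one chamber, whose semistable objects are these sheaves. We call it the Gieseker chamber.

**(F4) Ample classes** ([Y2], [BM1], [BM2, Thm. 1.2]). For $v^2>0$, let $\ell_\sigma$ span the line
$$(\mathbb R\,\mathrm{Re}\,\Omega_\sigma+\mathbb R\,\mathrm{Im}\,\Omega_\sigma)\cap v^\perp.$$
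If $v$ is primitive and $\mathcal C$ is a chamber, then $M=M_{\mathcal C}(v)$ is a projective hyperkähler manifold of dimension $v^2+2$. Mukai's map $\theta$, from the orthogonal complement of $v$ in $H^*(X,\mathbb Z)$ to $H^2(M,\mathbb Z)$, is a Hodge isometry. The lines $\mathbb R\theta(\ell_\sigma)$, for $\sigma\in\mathcal C$, are exactly the lines spanned by ample classes. Every projective hyperkähler birational model of $M$ is $M_{\mathcal C'}(v)$ for some chamber $\mathcal C'$.

For $X^{[n]}=M_H(1,0,1-n)$ we have $\theta(t,D,t(n-1))=\widetilde D+tB$. Here $\widetilde D$ is induced by $D$, and $2B$ is the divisor of non-reduced subschemes. If $\mathrm{Pic}\,X=\mathbb ZH$, $H^2=2d$ and $n\ge(d+3)/2$, the nef cone is spanned by $\widetilde H$ and $\widetilde H-\frac{2d}{d+n}B$ [BM1, Prop. 10.3].

**(F5) Markman's theorems.** Consider Gieseker moduli spaces of dimension at least $4$, with primitive Mukai vectors and generic polarizations.

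* **(a)** The isometry $v^\perp\to v'^\perp$ induced by an isomorphism $M_H(v)\cong M_{H'}(v')$ extends to a Hodge isometry of Mukai lattices. The extension sends $v$ to $\pm v'$ [Ma3, Thms. 1.10, 1.14].
* **(b)** Suppose that $M=M_H(v)$ has a universal sheaf $\mathcal E$. There is $\eta\in H^2(M,\mathbb Q)$ such that $u=\mathrm{ch}(\mathcal E)e^\eta\sqrt{\mathrm{td}_X}$ has the following property. For each $g\in SO(H^*(X,\mathbb C))$ fixing $v$, there is a graded ring automorphism $\gamma_g$ of $H^*(M,\mathbb C)$ with $(g\otimes\gamma_g)u=u$. This is [Ma2, Thms. 1.2, 3.10], in the form given in [O, §2.2].

## 3. From Bridgeland stability to slope stability

The following lemma is standard.

**Lemma 1.** *Along a path of stability conditions on which $\mathrm{Im}\,Z$ is constant, the category $\mathcal P(1)$ is constant.*

*Proof.* By continuity and symmetry, it suffices to prove $\mathcal P(1)\subset\mathcal P'(1)$ for two slicings on the path at distance less than $1/8$. Let $E\in\mathcal P(1)$. Its Harder–Narasimhan factors for $\mathcal P'$ have phases in $(7/8,9/8)$.

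Suppose that $E\notin\mathcal P'(1)$. Since $\mathrm{Im}\,Z(E)=0$, the first factor $F$ has phase greater than $1$, so $\mathrm{Im}\,Z(F)<0$. Both $F$ and the cone of $F\to E$ lie in the heart $\mathcal P((1/2,3/2])$. Thus $F$ is a subobject of $E$ in that heart. Semistability of $E$ gives $\mathrm{Im}\,Z(F)\ge0$, a contradiction. ∎

Let $v^2>0$, let $\sigma$ be $v$-generic, and put $\ell=\ell_\sigma$. Suppose that $g\in\Gamma$ satisfies $g\ell\in\Pi_H$, and put $w=-g^{-1}p$. The isotropic vector $w$ and the positive vector $v$ both lie in $\ell^\perp\subset\Lambda_{\mathbb R}$, which has signature $(1,\rho)$. Therefore $\mathrm{rk}(gv)=\langle v,w\rangle$ is nonzero. Replacing $g$ by $-g$ if necessary, we assume that it is positive.

**Proposition 2.** *In this situation there is an autoequivalence $\Phi$ satisfying (1) and (2) of Theorem C, with*
$$0<\mathrm{rk}(\Phi_*v)\le\langle v,w\rangle.$$
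*If no root $\delta\in\ell^\perp$ satisfies $\langle\delta,v\rangle\ge0>\langle\delta,w\rangle$, one can take $\Phi_*=g$.*

*Proof.* **Step 1: normalization.** Using the action of $\widetilde{GL}{}_2^+(\mathbb R)$, and changing the sign of $\ell$ if needed, arrange that
$$\Omega_\sigma=-y+i\ell,\qquad\langle y,\ell\rangle=0,\qquad\langle y,v\rangle>0,$$
and that the semistable objects of class $v$ lie in $\mathcal P(1)$. The vectors $y,v,w$ lie in the closure of the same component of the positive cone of $\ell^\perp$.

We claim that every root $\delta\in\ell^\perp$ satisfies
$$\langle\delta,y\rangle>0\ \Longrightarrow\ \langle\delta,v\rangle\ge0.\tag{3.1}$$
By (F3), such a $\delta$ is the class of an object of $\mathcal P(1)$. Let $S$ be one of its stable factors, and let $E\in\mathcal P(1)$ be a stable object with class in $\mathbb Q_{>0}v$. If $S\cong E$, then $\langle v(S),v(E)\rangle>0$. Otherwise Serre duality gives $\langle v(S),v(E)\rangle=\dim\mathrm{Ext}^1(S,E)\ge0$. Summing over the factors proves (3.1).

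**Step 2: reflections.** Suppose that a root $\delta\in\ell^\perp$ satisfies $\langle\delta,y\rangle>0>\langle\delta,w\rangle$. Replace $(g,w)$ by $(gs_\delta,s_\delta w)$. This preserves $g\ell$, the equation $gw=-p$, and the closed cone containing $w$. It strictly decreases $\langle w,y\rangle$. By (3.1), it does not increase $\langle w,v\rangle$.

The orthogonal complement of $y$ in $\ell^\perp$ is negative definite. Hence only finitely many isotropic lattice vectors in $\ell^\perp$ have pairing with $y$ in a given bounded interval, and the process stops. Under the last hypothesis of the proposition, (3.1) shows that no replacement takes place.

No root in $\ell^\perp$ is orthogonal to $y$, because $\Omega_\sigma\in\mathcal P_0^+$. After the replacements, no such root is orthogonal to $y+tw$ for any $t\ge0$. Also $(y+tw)^2>0$. Therefore
$$\Omega_t=-(y+tw)+i\ell\qquad(t\ge0)$$
is a path in $\mathcal P_0^+$. Lift it to a path $\sigma_t$ starting at $\sigma$. By Lemma 1, $\mathcal P_t(1)=\mathcal P(1)$ for all $t$.

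**Step 3: the end of the path.** The vector $gy$ has rank $m=\langle y,w\rangle>0$. For large $t$ we can write
$$g(y+tw)=gy-tp=m\left(1,\beta,\tfrac12(\beta^2-\omega^2)\right),$$
with $\omega\in\mathbb R_{>0}H$ and $\omega^2>2$. The vector $g\ell\in\Pi_H$ is orthogonal to this vector. So $g\ell=-\lambda(0,\omega,\beta\cdot\omega)$ for some $\lambda\ne0$, and
$$-g\Omega_t=m\,\mathrm{Re}\,e^{\beta+i\omega}+i\lambda\,\mathrm{Im}\,e^{\beta+i\omega}.$$
Since $-g$ preserves orientation, $\lambda>0$.

Rescaling the real and imaginary parts of the central charge of $\sigma_{\beta,\omega}$ by positive constants does not change its category of phase $1$. By (F1), there is an autoequivalence $\Psi$ with $\Psi_*=-g$ and $\Psi(\mathcal P(1))=\mathcal P_{\beta,\omega}(1)$. Put $\Phi=\Psi[-1]$. Then
$$\Phi_*=g,\qquad\Phi(\mathcal P(1))=\mathcal P_{\beta,\omega}(0).$$

**Step 4: the objects.** The class $v'=gv$ has rank $\langle v,w\rangle>0$. It has slope $\beta\cdot H$, because it is orthogonal to $g\ell$.

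Let $E\in\mathcal P(1)$ have class $v$. By (F3), the simple factors of $\Phi(E)$ have classes in $\mathbb Q_{>0}v'$, so they have positive rank. By (F2) they are $\mu_H$-stable vector bundles. Their reduced Hilbert polynomials agree. Hence $\Phi(E)$ is locally free and Gieseker semistable, and it is $\mu_H$-stable exactly when $E$ is stable.

Conversely, by (F2), every $\mu_H$-semistable torsion-free sheaf of class $v'$ lies in $\Phi(\mathcal P(1))$. ∎

The functor $\Phi$ and its inverse are Fourier–Mukai functors, so they act on families. They therefore identify the moduli stacks and the moduli spaces.

## 4. Proof of Theorem C

Let $\mathcal G$ be the space of planes $\mathbb Rw+\mathbb Rh\subset\Lambda_{\mathbb R}$ with $w\ne0$, $w^2=\langle w,h\rangle=0$ and $h^2>0$. It contains $\Pi_H$.

**Lemma 3.** *The orbit $\Gamma\cdot\Pi_H$ is dense in $\mathcal G$.*

*Proof.* Let $K$ be the closure of the orbit in $\mathcal G$. It is $\Gamma$-invariant.

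**Step 1.** Let $P\in K$ have isotropic line $\mathbb Rw$, and let $u$ be isotropic with $\langle u,w\rangle\ne0$. Write $P\cap u^\perp=\mathbb Rh$, so that $h^2>0$. We claim that $\mathbb Ru+\mathbb Rh\in K$.

Rational isotropic lines are dense among the real ones, so by continuity we may assume $u\in\Lambda$. For $a\in\Lambda\cap u^\perp$ with $a^2>0$, and $k\in\mathbb Z$, consider the Eichler transvection
$$T_k(x)=x+k\langle x,u\rangle a-k\langle x,a\rangle u-\tfrac12k^2a^2\langle x,u\rangle u.$$
It is an integral Hodge isometry. Letting $k$ vary in $\mathbb R$ shows that it preserves orientation, so $T_k\in\Gamma$. Expanding gives
$$\lim_{k\to\infty}\frac{T_kw\wedge T_kh}{k^2}=-\frac{a^2\langle w,u\rangle}{2}\,u\wedge h_a,\qquad h_a=h-\frac{2\langle h,a\rangle}{a^2}a.$$
Thus $\mathbb Ru+\mathbb Rh_a\in K$. Now let the rational line $\mathbb Ra\subset u^\perp$ tend to $\mathbb Rh$. Then $h_a\to-h$, and the claim follows.

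If $h^2>0$, then $h^\perp$ has signature $(1,\rho)$, so non-proportional isotropic vectors in it have nonzero pairing. The claim therefore shows that *if a positive vector lies in one plane of $K$, then every plane of $\mathcal G$ containing it belongs to $K$.*

**Step 2.** Let $S$ be the nonempty set of vectors of square $1$ that lie in some plane of $K$. If $h\in S$ and $h'^2=\langle h,h'\rangle=1$, then $h'-h$ is isotropic and orthogonal to $h$. Hence $h'\in S$ by Step 1.

Now take $h\in S$ and any $h'$ of square $1$. Changing the sign of $h'$, assume $c=\langle h,h'\rangle\ge0$. The case $c=1$ has just been treated. If $c<1$, the space $\{h,h'\}^\perp$ is nonzero and negative definite. If $c>1$, it contains a positive vector. In either case it contains a vector $z$ with $z^2=(c-1)/(c+1)$. Then
$$h''=\frac{h+h'}{1+c}+z$$
satisfies $h''^2=\langle h,h''\rangle=\langle h',h''\rangle=1$. So $h''\in S$, and then $h'\in S$.

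Thus $S$ contains every vector of square $1$, and Step 1 gives $K=\mathcal G$. ∎

*Proof of Theorem C.* Normalize $\Omega_\sigma=-y+i\ell$ as in the proof of Proposition 2. Choose a nonzero isotropic $u\in\ell^\perp$. Then $\langle u,v\rangle\ne0$, so the plane $P=\mathbb Ru+\mathbb R\ell\in\mathcal G$ meets $v^\perp$ transversally in $\mathbb R\ell$.

By Lemma 3, we can choose $g\in\Gamma$ with $g^{-1}\Pi_H$ arbitrarily close to $P$. Then $g^{-1}\Pi_H\cap v^\perp$ contains a vector $\ell'$ arbitrarily close to $\ell$. Chambers are open, so $-y+i\ell'=\Omega_{\sigma'}$ for some $\sigma'$ in the chamber of $\sigma$. Apply Proposition 2 to $\sigma'$ and $\pm g$. The assertion about birational models follows from (F4). ∎

## 5. Proof of Theorem A

Put $N=n-1$, $L=2A$ and $k=L^2/2=2A^2$. Then $k$ is even and $k\ge8$. Define
$$v=(1,0,-N),\qquad w=(k,-L,1),\qquad\ell=(-2k,\ (1+kN)L,\ -2kN).$$
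One has $w^2=\langle\ell,v\rangle=\langle\ell,w\rangle=0$ and $R:=\langle v,w\rangle=kN-1$.

**Ampleness.** We have
$$\theta(\ell)=2k\big((N+\tfrac1k)\widetilde A-B\big).$$
Since $A$ is very ample, $H^0(\mathcal O(NA))$ surjects onto $H^0(\mathcal O_Z(NA))$ for every subscheme $Z$ of length $N+1$. So the tautological bundle $\mathcal O(NA)^{[n]}$ is globally generated, and its determinant $N\widetilde A-B$ is nef. The class $x\widetilde A-B$ is ample for $x\gg0$, and hence for all $x>N$. Thus $\theta(\ell)$ is ample. By (F4), we may take $\ell=\ell_\sigma$ for some $\sigma$ in the Gieseker chamber of $X^{[n]}$.

**The isometry.** The map
$$g(r,c,s)=-(r+c\cdot L+ks,\ c+sL,\ s)$$
is a Hodge isometry. Scaling $L$ to $0$ joins it to $-1$ through real isometries, so $g\in\Gamma$. Direct substitution gives
$$gw=-p,\qquad g\ell=(0,RL,2kN)\in\Pi_A,\qquad gv=(kN-1,NL,N).$$
The last vector is the one in the theorem. It remains to check the root condition of Proposition 2.

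**Roots.** Let $\delta=(r,c,s)\in\ell^\perp$ be a root. Then
$$(1+kN)\,c\cdot L=-2k(s+Nr).$$
As $1+kN$ is coprime to $2k$, there is an integer $j$ with $c\cdot L=-2kj$ and $s+Nr=j(1+kN)$. Put $x=r-jk$ and $e=c+jL\in\mathrm{NS}(X)$. Then $e\cdot L=0$ and
$$\delta=xv+jw+(0,e,0),\qquad -2=2x(Nx+Rj)+e^2.$$

If $e=0$, then $x=\pm1$ and $Rj=-x(N+1)$. This is impossible, because $R\ge8N-1>N+1$. Hence $e\neq0$, and $e^2\le-2$ by the Hodge index theorem. It follows that $x(Nx+Rj)\ge0$.

If $\langle\delta,w\rangle=Rx$ is negative, then $Nx+Rj\le0$, and so $\langle\delta,v\rangle=2Nx+Rj<0$. The root condition holds, and Proposition 2 applies with $\Phi_*=g$. ∎

## 6. The lower bound: proof of Theorem B(1)

Line bundles on $X$ are rigid, which settles $n=1$. Let $n\ge2$, let $(H,v)$ be a bundle model of $X^{[n]}$ with $v=(r,c,s)$, and put $M=M_H(v)$.

**Step 1: (F5) applies to $M$, even if $H$ is not generic.** By (F3), $M=M_\sigma(v)$ for a generic $\sigma$. By Theorem C, an autoequivalence $\Phi$ identifies $M$ with a slope model $M_H(v')$. There are no strictly $\mu_H$-semistable sheaves of class $v'$, so a small generic perturbation of $H$ does not change $M_H(v')$. Thus (F5) holds for it.

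By Grothendieck–Riemann–Roch, $\Phi_*$ intertwines the maps $\theta$ and the classes $\mathrm{ch}(\mathcal E)\sqrt{\mathrm{td}_X}$ of universal families. So (F5) holds for $M$ as well.

By (F5)(a), a Hodge isometry sends $v$ to $\pm(1,0,1-n)$. Hence $v$ has pairing $1$ with an algebraic class, and there is a universal sheaf $\mathcal E$ on $X\times M$ [HL, §4.6]. It is a vector bundle of rank $r$. Let $u$ and $\eta$ be as in (F5)(b).

**Step 2: a family of ring homomorphisms.** Since $M$ is hyperkähler of dimension $2n$, there is a graded ring homomorphism
$$\pi:H^*(M,\mathbb C)\to H^*(M,\mathcal O_M)=\mathbb C[t]/(t^{n+1}),\qquad\deg t=2.$$
The class $u$ is a sum of classes of type $(j,j)$. Comparing Hodge types in the Künneth decomposition gives
$$(1\otimes\pi)u=v+t\zeta,\qquad\zeta\in H^{2,0}(X).$$
Here $\zeta\ne0$, because $\theta$ is surjective.

The group $SO(v^\perp\otimes\mathbb C)\cong SO_{23}(\mathbb C)$ acts transitively on nonzero isotropic vectors. Given a nonzero isotropic $\alpha\in v^\perp\otimes\mathbb C$, choose $g$ in this group with $g^{-1}\zeta=\alpha$. By (F5)(b), the graded ring homomorphism $\varphi=\pi\circ\gamma_g$ satisfies
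$$(1\otimes\varphi)u=v+t\alpha.\tag{6.1}$$

We take $\alpha=(1,a,a^2/2)$ with $a\in H^2(X,\mathbb C)$. This vector is isotropic. It is orthogonal to $v$ exactly when $(a-c/r)^2=v^2/r^2$. That equation has infinitely many solutions, so we can choose one with $na\ne c$.

**Step 3: a nonzero Chern class.** Define the Chern classes of $\mathrm{ch}(\mathcal E)e^\eta$ by the usual formula
$$\sum_j c_j=\exp\Big(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\mathrm{ch}_j\Big).$$
They are the elementary symmetric functions of $x_1+\eta,\dots,x_r+\eta$, where the $x_i$ are the Chern roots of $\mathcal E$. In particular, $c_j=0$ for $j>r$.

Apply $1\otimes\varphi$ and work modulo the ideal generated by $H^4(X)$. By (6.1), the image of $\mathrm{ch}(\mathcal E)e^\eta$ has
$$\mathrm{ch}_1=c+t,\qquad\mathrm{ch}_2=ta,\qquad\mathrm{ch}_j=0\quad(j\ge3).$$
So the total Chern class maps to $\exp(t+c-ta)=e^t(1+c-ta)$. In particular, $c_{n+1}$ maps to
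$$\frac{t^n}{n!}\,(c-na)\ne0.$$
Therefore $r\ge n+1$. ∎

## 7. Proof of Theorem B(2)

**Choice of $\xi$ and $H$.** Let $\xi$ be primitive with $\xi^2=-2m-2\le-4$. It is not proportional to a $(-2)$-class. The hyperplanes of $(-2)$-classes are locally finite in the positive cone of $X$. So $\xi^\perp$ contains an integral class $A$ in the positive cone that is orthogonal to no $(-2)$-class. Applying an element of the Weyl group to both $A$ and $\xi$, we may assume that $A$ is ample. Then neither $\xi$ nor $-\xi$ is effective.

Since $\xi$ is primitive, there is $H_0$ in the dual lattice of $\mathrm{NS}(X)$ with $H_0\cdot\xi=1$. For a large integer $j$, the $\mathbb Q$-divisor $H=H_0+jA$ is ample. All $H$-degrees are integers, and $H\cdot\xi=1$. A multiple of $H$ is the required polarization.

**The moduli space.** Put $v_n=(n+m,\xi,-1)$, so that $v_n^2=2n-2$. A $\mu_H$-semistable torsion-free sheaf $E$ of class $v_n$ has degree $1$, so it is $\mu_H$-stable. Let $l$ be the length of $E^{**}/E$. Stability of $E^{**}$ gives
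$$-2\le v(E^{**})^2=2n-2-2l(n+m).$$
Hence $l=0$, and $E$ is locally free. We may perturb $H$ to a generic polarization without changing $M_H(v_n)$. This space is therefore smooth, projective and connected of dimension $2n$ ([Y2]; see [HL, §6.1] for $n=1$).

**The isomorphism.** Let $Z\in X^{[n]}$. Since $\pm\xi$ are not effective, $\mathrm{Ext}^i(I_Z(\xi),\mathcal O_X)$ vanishes for $i=0,2$. By Riemann–Roch it has dimension $n+m-1$ for $i=1$. Form the universal extension
$$0\to\mathcal O_X^{\,n+m-1}\to E_Z\to I_Z(\xi)\to0.$$
Then $E_Z$ is torsion-free of class $v_n$, and $\mathrm{Hom}(E_Z,\mathcal O_X)=0$.

If $E_Z$ were not $\mu_H$-semistable, it would have a $\mu_H$-stable torsion-free quotient $Q$ of degree at most $0$. The map $\mathcal O_X^{\,n+m-1}\to Q$ is nonzero, since otherwise $Q=I_Z(\xi)$, which has degree $1$. But a stable sheaf of degree at most $0$ with a nonzero section is $\mathcal O_X$. This contradicts $\mathrm{Hom}(E_Z,\mathcal O_X)=0$.

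Finally, $E_Z$ is the image of $I_Z(\xi)$ under the inverse spherical twist in $\mathcal O_X$, which is an autoequivalence. So $Z\mapsto E_Z$ is an injective morphism $X^{[n]}\to M_H(v_n)$. Both varieties are smooth, connected and projective of dimension $2n$, so it is an isomorphism. ∎

## 8. Picard number one: proof of Theorem B(3)

Let $\mathrm{Pic}\,X=\mathbb ZH$ with $H^2=2d$, and abbreviate $(a,bH,s)$ to $(a,b,s)$. The next lemma is a form of the classification of Fourier–Mukai partners in [HLOY]. We include a proof.

**Lemma 4.** *Let $w=(a,b,s)$ with $b\ne0$. If $w=gp$ for a Hodge isometry $g$, then, up to sign,*
$$w=(x^2,xy,dy^2)\quad\text{or}\quad w=(dy^2,xy,x^2),\qquad\gcd(x,dy)=1.$$
*Conversely, all these vectors lie in $\Gamma p$.*

*Proof.* We have $as=db^2$, and we may assume $a,s>0$. Since $w$ has pairing $1$ with an element of $\Lambda$, we have $\gcd(a,2db,s)=1$. It follows that $\gcd(a,s)=1$.

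The transcendental lattice has odd rank, so its only Hodge isometries are $\pm1$ [Hu2, Ch. 3]. Thus $g$ acts as $\pm1$ on $\Lambda^*/\Lambda$. This means that
$$g(0,1,0)=(2d\lambda,h,2d\nu),\qquad\lambda,\nu\in\mathbb Z,\quad h\equiv\pm1\pmod{2d}.$$
This vector is orthogonal to $w$ and has square $2d$. Hence
$$\lambda s+\nu a=bh,\qquad(\lambda s)(\nu a)=b^2(h^2-1)/4.$$
So $\lambda s$ and $\nu a$ are $b(h+1)/2$ and $b(h-1)/2$, in some order.

One of the integers $(h\pm1)/2$, say $f$, is coprime to $d$, and one of $a,s$ divides $bf$. Suppose that $a$ does; the other case is symmetric. A prime dividing both $a$ and $d$ would divide $a=db^2/s$ to a higher power than it divides $bf$. So $\gcd(a,d)=1$. Then $a$ and $s/d$ are coprime integers with product $b^2$, which gives the first form.

For the converse, the action of $SL_2(\mathbb R)$ on $(x,y)$ induces an action by isometries on $\Lambda_{\mathbb R}$, through the vectors $(x^2,xy,dy^2)$. An integral matrix $\begin{pmatrix}\alpha&\beta\\\gamma&\epsilon\end{pmatrix}$ with $d\mid\beta$ preserves $\Lambda$. It sends $(0,1,0)$ to
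$$(2\alpha\beta,\ 1+2\beta\gamma,\ 2d\gamma\epsilon)\equiv(0,1,0)\pmod{2d}.$$
It therefore extends, by the identity on the transcendental lattice, to an element of $\Gamma$. These elements send $(1,0,0)$ to all vectors of the first form. The reflection in $(1,0,1)$ is $(a,b,s)\mapsto(-s,b,-a)$. Up to sign, it exchanges $p$ with $(1,0,0)$ and exchanges the two forms. ∎

Put $N=n-1$ and $v=(1,0,-N)$. Let $e=d$ if $\kappa=d$, and $e=q$ if $\kappa=q^2$. The asserted value of $r_X(n)$ is
$$r_0=\kappa\big(N-d(1-1/e)^2\big)<\kappa N.$$
The hypothesis on $n$ says that $N\ge(\kappa+1)d$. In particular, the description of the nef cone in (F4) applies.

Consider an isotropic vector $w=(a,-az,adz^2)$ with $a>0$ and $z\neq 0$. The line $v^\perp\cap w^\perp$ is spanned by $(-t,1,-tN)$, where $t=2dz/(dz^2+N)$. This vector corresponds to $\widetilde H-tB$. By (F4), the line is spanned by a nef class exactly when
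$$z>0\quad\text{and}\quad(1-z)(n-dz)\ge1.\tag{8.1}$$
It is spanned by an ample class when, in addition, the last inequality is strict. Moreover,
$$|\langle v,w\rangle|=a\,|N-dz^2|.\tag{8.2}$$

**Upper bound.** Take
$$w=(d,\,-(d-1),\,(d-1)^2)\quad\text{or}\quad w=(q^2,\,-q(q-1),\,d(q-1)^2),$$
according as $\kappa=d$ or $\kappa=q^2$. Then $a=\kappa$ and $z=1-1/e$, and
$$(1-z)(n-dz)>\frac{n-d}{e}>\frac{\kappa d}{e}\ge1.$$
By (F4), the line $v^\perp\cap w^\perp$ is $\mathbb R\ell_\sigma$ for some $\sigma$ in the Gieseker chamber of $X^{[n]}$. By Lemma 4, there is $g\in\Gamma$ with $gw=-p$. As $\rho=1$, we have $p^\perp=\Pi_H$, so $g\ell_\sigma\in\Pi_H$. Proposition 2 and (8.2) give a slope model of rank at most $r_0$.

**Lower bound.** Let $(H,v')$ be a bundle model of $X^{[n]}$ of rank $r$. As $\tau\to\infty$, the plane spanned by the real and imaginary parts of $e^{bH+i\tau H}$ tends to $\Pi_H$. By (F3) and (F4), the line $\Pi_H\cap v'^\perp=p^\perp\cap v'^\perp$ is therefore spanned by a nef class of $M_H(v')$.

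By (F5)(a), the isomorphism $M_H(v')\cong X^{[n]}$ is induced on $H^2$ by a Hodge isometry $g$ with $gv'=\pm v$. Put $w=\pm gp$. Then $r=|\langle v,w\rangle|$, and $v^\perp\cap w^\perp$ is spanned by a nef class of $X^{[n]}$.

If the middle coordinate of $w$ is zero, then $w$ is $\pm(1,0,0)$ or $\pm p$. This gives $r=N$ or $r=1$, contrary to Theorem B(1). So we can write $w=(a,-az,adz^2)$ with $a>0$, and (8.1) holds. It forces $z>n/d$ or $0<z<1$.

If $z>n/d$, then (8.2) gives $r>n^2/d-n>\kappa n>r_0$.

If $0<z<1$, then $a\ge2$, since $az$ is an integer. By Lemma 4, $a$ is either a square coprime to $d$, or $d$ times a square. Hence $a\ge\kappa$. There are two cases.

* If $a\ge\kappa+1$, then $r>(\kappa+1)(N-d)\ge\kappa N>r_0$.
* If $a=\kappa$, Lemma 4 shows that $ez$ is an integer. So $z\le1-1/e$, and $r\ge r_0$.

Thus $r\ge r_0$ in every case. Hence $r_X(n)=r_0$, and the slope model constructed above has exactly this rank. ∎
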